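\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\emtext}[1]{\text{\em #1}}

\title{A short proof that even $A$-cycles have the edge-Erd\H os-P\'osa property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short proof of Bruhn's theorem that even $A$-cycles have the edge-Erd\H os-P\'osa
property. It needs no graph minor theory and yields a hitting set of size $O(k^4\log^2k)$.
\end{abstract}

\section{Introduction}

A duality between packing and covering that holds for vertices may or may not hold for edges.
For cycles it holds for both. By the work of Erd\H os and P\'osa~\cite{EP62,EP65}, a graph
without $k$ disjoint cycles can be turned into a forest by deleting $O(k\log k)$ vertices, and a
graph without $k$ edge-disjoint cycles by deleting $O(k\log k)$ edges.

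In general, a type of subgraph has the \emph{Erd\H os-P\'osa property} if, for some function~$f$,
every graph without $k$ disjoint subgraphs of that type has a \emph{hitting set} of at most
$f(k)$ vertices, that is, a set that meets all such subgraphs. The
\emph{edge-Erd\H os-P\'osa property} is defined in the same way, with edge-disjoint subgraphs and
a hitting set of edges. Even cycles have both properties (see~\cite{BHJ18,CJU20}), and so do
\emph{$A$-cycles}, the cycles that meet a given vertex set~$A$~\cite{PW12}; here $f$ must not
depend on~$A$. Even $A$-paths~\cite{BHJ18} and expansions of long ladders~\cite{BHJ21}, on the
other hand, have only the vertex property.

When a parity condition is imposed on $A$-cycles, the vertex property is supplied by the
following result, whose proof relies on graph minor theory.

\begin{theorem}[Kakimura and Kawarabayashi~\cite{KK12}]\label{kkthm}
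For each integer $m\geq 2$, the $A$-cycles whose length is a multiple of~$m$ have the
Erd\H os-P\'osa property.
\end{theorem}

Bruhn showed that the edge analogue is false for every $m>2$ but true for $m=2$:

\begin{theorem}[Bruhn~\cite{Bru19}]\label{bruhnthm}
The edge-Erd\H os-P\'osa property holds for even $A$-cycles.
\end{theorem}

His proof, the only one I am aware of, starts from Theorem~\ref{kkthm}. A lemma of Bruhn and
Heinlein~\cite{BH21} reduces the problem to graphs $G$ in which one vertex $z$ meets all even
$A$-cycles. He then analyses the individual blocks of $G-z$, the strings of such blocks, and
finally three possible shapes of the block-tree.

I will give a direct proof, in which it is convenient to mark edges instead of vertices. For an
edge set $S$, an \emph{$S$-cycle} is a cycle with an edge in~$S$. Theorem~\ref{bruhnthm} is the
case of the next statement in which $S$ consists of the edges incident with~$A$.

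\begin{theorem}\label{mainthm}
Let $G$ be a graph, let $S\subseteq E(G)$, and let $k$ be a positive integer. Then $G$ contains
$k$ edge-disjoint even $S$-cycles or a set of $O(k^4\log^2k)$ edges that meets every even
$S$-cycle. The implied constant is absolute.
\end{theorem}

The hitting set in~\cite{Bru19} has size at most $1080k^5g(k)$, where $g(k)$ is the bound that
comes with Theorem~\ref{kkthm}. So the direct proof also gives a smaller bound, whatever $g$ is.
I have made no attempt to optimise it.

The proof rests on an $st$-numbering of the vertices, which is used twice. First, the numbering
splits greedily into at most $k$ intervals that contain no even $S$-cycle. The complement of an
interval is connected and can play the part of the vertex~$z$. This makes Theorem~\ref{kkthm}
and the reduction lemma unnecessary. Second, $S$ is covered by few paths that follow the
numbering. We then only have to look at one path at a time, which removes the analysis of the
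individual blocks and of the block-tree. Apart from textbook facts, among them the theorems of
Menger and Dilworth, the only result used is the one of Erd\H os and P\'osa on edge-disjoint
cycles.

Two ideas come from~\cite{Bru19}: finding even cycles in theta graphs (Lemma~\ref{thetalem}),
and treating a string of blocks with Menger's theorem (Lemma~\ref{stringlem}). Both lemmas are
proved here, the second in a simplified form. Lemma~\ref{coverlem} is a relative of McGuinness's
theorem~\cite{McG05} that a $2$-connected graph with only small bonds is covered by few cycles.
For long cycles, a proof of the edge property that bypasses the vertex property was given, by a
different method, by Cames van Batenburg, Joret and Ulmer~\cite{CJU20}.

\section{Notation and basic lemmas}

Graphs are finite and simple, and the notation is that of Diestel~\cite{Die17}. In particular,
$uPv$ is the part of a path $P$ between $u$ and~$v$, and $G-P$ arises from $G$ by deleting the
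vertices of~$P$. We use the following standard property of blocks.
\begin{equation}\label{blockfact}
\begin{minipage}[c]{0.85\textwidth}\em
If a block $B$ contains an edge of a $u$--$v$~path $P$, then $P\cap B$ is a path, and every
$u$--$v$~path meets $B$ in a path with the same endvertices as $P\cap B$.
\end{minipage}
\end{equation}

Parity enters the proof only through the next two lemmas.

\begin{lemma}\label{thetalem}
Let $e,f\in S$ be edges in the same block of a graph $H$. If some cycle of $H$ contains $e$ but
not $f$, then $H$ contains an even $S$-cycle.
\end{lemma}
\begin{proof}
Let $C$ be such a cycle. It lies in the block of $e$ and $f$, which is $2$-connected, so $f$ lies
on a $C$-path $Q$. Each of the three cycles in $C\cup Q$ contains $e$ or~$f$. Their lengths add
up to $2|E(C\cup Q)|$, so they are not all odd.
\end{proof}

\begin{theorem}[Erd\H os and P\'osa~\cite{EP62}]\label{epthm}
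There is a function $r:\mathbb N\to\mathbb N$ with $r(k)=O(k\log k)$ such that every graph $H$
with at least $|V(H)|+r(k)$ edges contains $k$ edge-disjoint cycles.
\end{theorem}

\begin{lemma}\label{treelem}
Let $H$ consist of two disjoint trees and a set $D$ of edges between them, and assume that every
cycle of $H$ is an $S$-cycle. If $|D|>2r(k)+2$, then $H$ contains $k$ edge-disjoint even
$S$-cycles.
\end{lemma}
\begin{proof}
Colour both trees properly with red and blue. After exchanging the colours in one tree if
necessary, at least half of the edges in $D$, and thus at least $r(k)+2$, join a red to a blue
vertex. Together with the trees they form a bipartite graph with at least $|V(H)|+r(k)$ edges.
All its cycles are even $S$-cycles, and Theorem~\ref{epthm} applies.
\end{proof}

An enumeration as in the last lemma of this section is called an \emph{$st$-numbering}.

\begin{lemma}[Lempel, Even and Cederbaum~\cite{LEC67}]\label{stlem}
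The vertices of a $2$-connected graph can be enumerated as $v_1,\ldots,v_n$ such that $v_1v_n$ is
an edge and every $v_i$ with $1<i<n$ has an earlier and a later neighbour.
\end{lemma}
\begin{proof}
Take an ear decomposition and enumerate its initial cycle in cyclic order. Traverse each ear from
its earlier to its later end, and insert its inner vertices in this order directly after the
earlier end.
\end{proof}

\section{Proof of the main theorem}

Let $G$, $S$ and $k$ be as in Theorem~\ref{mainthm}. We may assume that $G$ has an even
$S$-cycle, and that the following hold.
\begin{gather}
\emtext{There are no $k$ edge-disjoint even $S$-cycles in $G$.}\label{nok}\\
\emtext{The graph $G$ is $2$-connected.}\label{twocon}\\
\emtext{The graph $G-S$ is connected.}\label{nocut}
\end{gather}
To justify~\eqref{twocon}, treat each block that contains an even $S$-cycle on its own, replacing
$k$ by the least number $k_i$ for which~\eqref{nok} holds in that block. Then $2\leq k_i\leq k$
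and $\sum_i(k_i-1)<k$, so that $\sum_ik_i^4\log^2k_i\leq 2k^4\log^2k$. To justify~\eqref{nocut},
note that a cycle never contains exactly one edge of a cut. As long as $S$ contains a non-empty
cut, we can thus drop an edge of this cut from $S$ without changing the set of $S$-cycles.

Put $h=2r(k)+2$. For $R\subseteq S$, let $\tau(R)$ be the least size of an edge set that meets all
even $R$-cycles of $G$. Clearly
\[
\tau(R)\leq |R|\quad\text{and}\quad\tau(R\cup R')\leq\tau(R)+\tau(R').
\]
We will bound $\tau(S)$ by covering all but a few edges of $S$ with few sets $R$ of the following
kind.

\begin{lemma}\label{stringlem}
Let $G$ be the union of edge-disjoint graphs $G_1$ and $G_2$ that share exactly two vertices
$u,v$, where $G_1$ contains no even $S$-cycle. Let $P$ be a $u$--$v$~path in $G_1$, and let
$R\subseteq S\cap E(P)$ have at most one edge in each block of $G_1$. Then $\tau(R)<2k$.
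\end{lemma}
\begin{proof}
Suppose that $\tau(R)\geq 2k$. Every even $R$-cycle has edges in both $G_1$ and $G_2$, and so
contains a $u$--$v$~path in each. By Menger's theorem, each of $G_1$ and $G_2$ therefore contains
$2k$ edge-disjoint $u$--$v$~paths. Combine these into edge-disjoint cycles $C_1,\ldots,C_{2k}$.

As $|R|\geq 2k$, we can pick distinct $e_1,\ldots,e_{2k}\in R$. Let $B_i$ be the block of $G_1$
that contains $e_i$. By~\eqref{blockfact}, the \emph{strands} $C_1\cap B_i,\ldots,C_{2k}\cap B_i$
are paths with the same endvertices as $P\cap B_i$. We may thus permute them among the cycles,
independently for each~$i$.

Let $Q_i$ be the shortest subpath of $P\cap B_i$ that contains $e_i$ and has both endvertices on
strands. Either $Q_i$ is a single edge of a strand, or it meets the strands only in its
endvertices. In both cases there are two strands whose union contains the endvertices of $Q_i$,
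and such that no other strand shares an edge with~$Q_i$. Permute the strands in $B_i$ so that
these two belong to $C_{2j-1}$ and $C_{2j}$, where $j=\lceil i/2\rceil$. Then the graphs
\[
H_j=C_{2j-1}\cup C_{2j}\cup Q_{2j-1}\cup Q_{2j},\qquad j=1,\ldots,k,
\]
are edge-disjoint. Each $H_j$ is $2$-connected, as it arises from two cycles through $u$ and $v$
by adding at most two ears. Moreover, $H_j\cap B_{2j}$ is a closed trail, formed by two strands,
with at most one ear added. Hence $e_{2j}$ lies on a cycle in $H_j\cap B_{2j}$, and this cycle
avoids $e_{2j-1}$. By Lemma~\ref{thetalem}, every $H_j$ contains an even $S$-cycle, contrary
to~\eqref{nok}.
\end{proof}

Next, we find such sets $R$ along a path.

\begin{lemma}\label{pathlem}
Let $P$ be a path in $G$, and let $W$ be a component of $G-P$ such that $G-W$ contains no even
$S$-cycle. Then $\tau(S\cap E(P))\leq (h+1)(2k+1)$.
\end{lemma}
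\begin{proof}
Call the components of $P-S$ \emph{segments}, and call a segment \emph{attached} if it contains a
neighbour of $W$. Consider the graph formed by $P$, a spanning tree of $W$, and one edge from each
attached segment to $W$. Each of its cycles runs along $P$ from one segment to another, and so is
an $S$-cycle. By Lemma~\ref{treelem} and~\eqref{nok}, at most $h$ segments are attached.

List the edges of $S\cap E(P)$ in their order on $P$. The attached segments cut this list into at
most $h+1$ \emph{runs}, and it suffices to show that $\tau$ is at most $2k+1$ on each run. This is
clear for runs of at most three edges. So let $e_0,\ldots,e_{m+1}$ be a run with $m\geq 2$; see
Figure~\ref{runfig}. We claim:
\begin{equation}\label{distinct}
\emtext{The edges $e_0,\ldots,e_{m+1}$ lie in pairwise distinct blocks of $G-W$.}
\end{equation}
By~\eqref{blockfact}, we only need to check this for consecutive edges $e_i,e_{i+1}$. Let $X$ be
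the segment between them, and let $Q$ be a shortest path in $G-S$ from $X$ to $P-X$, which exists
by~\eqref{nocut}. Then $Q$ is a $P$-path. Its inner vertices, if any, lie in one component of
$G-P$, and this is not $W$ because $X$ is not attached. Hence the cycle in $P\cup Q$ lies in
$G-W$. It contains exactly one of $e_i$ and $e_{i+1}$, so~\eqref{distinct} follows from
Lemma~\ref{thetalem}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
  vx/.style={circle,draw,thick,fill=white,inner sep=0pt,minimum size=1.6mm}]
\foreach \x in {2.3,3.9,5.5,7.1,8.7}{
  \draw[black!55,thick,fill=black!12] (\x,0) ellipse [x radius=0.8, y radius=0.6];
}
\draw[thick] (0,0) -- (11,0);
\node[left] at (0,0) {$P$};
\foreach \x/\i in {2.3/0,3.9/1,5.5/2,7.1/3,8.7/4}{
  \draw[line width=3pt] (\x-0.25,0) -- (\x+0.25,0);
  \node at (\x,0.27) {$e_{\i}$};
}
\foreach \x in {0.4,1.0,10.0,10.6}{
  \draw[thick] (\x,0) -- (\x,-1.1);
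  \node[vx] at (\x,0) {};
}
\draw[black!55,thick,fill=black!25,rounded corners=4pt] (0,-1.1) rectangle (11,-1.7);
\node at (5.5,-1.4) {$W$};
\node[vx] at (3.1,0) {};
\node[vx] at (7.9,0) {};
\node at (3.1,-0.65) {$u$};
\node at (7.9,-0.65) {$v$};
\draw[thick,black!55] (3.1,0.7) -- (3.1,0.85) -- (7.9,0.85) -- (7.9,0.7);
\node[above] at (5.5,0.85) {$G_1$};
\end{tikzpicture}
\caption{A run with $m=3$. The ovals are blocks of $G-W$.}\label{runfig}
\end{figure}

Let $u$ be the vertex at which $P$ leaves the block of $e_0$, and let $v$ be the vertex at which
it enters the block of $e_{m+1}$. Then $uPv$ contains $e_1,\ldots,e_m$ and meets no attached
segment. Let $K$ be the component of $G-W-\{u,v\}$ that contains the inner vertices of $uPv$.
Since $P$ changes blocks at $u$ and at $v$, no other vertex of $P$ lies in $K$. All neighbours of
$W$ lie in attached segments, so $K$ contains none of them and is a component of $G-\{u,v\}$ as
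well.

We can therefore apply Lemma~\ref{stringlem} with $G_1=G[V(K)\cup\{u,v\}]$, which is a subgraph of
$G-W$, with $G_2=G-K-E(G_1)$, and with the path $uPv$. By~\eqref{distinct}, it gives
$\tau(\{e_1,\ldots,e_m\})\leq 2k-1$. The edges $e_0$ and $e_{m+1}$ add at most~$2$.
\end{proof}

It remains to cover $S$ by suitable paths. Using~\eqref{twocon}, fix an enumeration
$v_1,\ldots,v_n$ of $V(G)$ as in Lemma~\ref{stlem}, and direct every edge from its earlier end,
the \emph{tail}, to its later end, the \emph{head}. Then
\begin{equation}\label{through}
\emtext{every vertex lies on a directed $v_1$--$v_n$~path.}
\end{equation}

\begin{lemma}\label{coverlem}
There are at most $h$ directed paths that together contain all edges of~$S$.
\end{lemma}
\begin{proof}
For $e,f\in S$, write $e\prec f$ if some directed path traverses first $e$ and later~$f$. This is
a strict partial order, and each of its chains lies on a directed path. By Dilworth's
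theorem~\cite{Dil50}, $S$ is a union of at most $h$ chains if every antichain has at most $h$
elements.

So let $D$ be a non-empty antichain. Let $Y$ be the set of vertices that can be reached from the
head of an edge in $D$ by a (possibly trivial) directed path, and let $X=V(G)\setminus Y$. As $D$
is an antichain, its tails lie in $X$, and so all its edges run between $X$ and $Y$. No edge is
directed from $Y$ to $X$. Thus, by~\eqref{through}, every vertex of $X$ is linked to $v_1$ within
$X$, and every vertex of $Y$ is linked to $v_n$ within $Y$. Take spanning trees of $G[X]$ and
$G[Y]$ and add $D$. Every cycle of the resulting graph uses an edge of $D\subseteq S$, so
$|D|\leq h$ by Lemma~\ref{treelem} and~\eqref{nok}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Split $v_1,\ldots,v_n$ into consecutive intervals $I_1,\ldots,I_\ell$, choosing each in turn as
long as possible such that $G[I_j]$ contains no even $S$-cycle. For $j<\ell$, the interval $I_j$
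and the first vertex of $I_{j+1}$ together contain an even $S$-cycle. Any two of these $\ell-1$
cycles share at most one vertex, so $\ell\leq k$ by~\eqref{nok}.

Each $G-I_j$ is non-empty, as $G$ has an even $S$-cycle. It is also connected:
by~\eqref{through}, the vertices before $I_j$ are linked to $v_1$ in $G-I_j$, those after $I_j$
are linked to $v_n$, and $v_1v_n$ is an edge. Thus, for every path $P$ in $G[I_j]$, some component
$W$ of $G-P$ contains all of $G-I_j$. Then $G-W\subseteq G[I_j]$, which means that
Lemma~\ref{pathlem} applies to~$P$.

A directed path never returns to an interval it has left. Each of the paths of
Lemma~\ref{coverlem} therefore consists of at most $k$ subpaths within intervals and at most $k-1$
further edges. Hence
\[
\tau(S)\leq h\bigl(k(h+1)(2k+1)+k-1\bigr)=O(k^2h^2)=O(k^4\log^2k).\qedhere
\]
\end{proof}

\end{document}
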